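\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\MA{\mathbf{MA}}
\newcommand\Lc{\mathscr{L}}
\newcommand\Ac{\mathscr{A}}
\newcommand\Bc{\mathscr{B}}
\newcommand\Ec{\mathscr{E}}
\newcommand\Rc{\mathscr{R}}
\newcommand\Uc{\mathscr{U}}
\newcommand\Cb{\mathbb{C}}
\newcommand\res{{\restriction}}
\newcommand\eps{\varepsilon}
\newcommand\ot{\operatorname{ot}}
\newcommand\Ht{\operatorname{ht}}
\newcommand\mf{\mathfrak{m}}

\title[Club-isomorphism types of coherent trees]{Martin's Axiom and the club-isomorphism types of coherent Aronszajn trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E35, 03E50, 03E05}
\keywords{Aronszajn tree, Baumgartner club, club isomorphism, coherent tree, Countryman line, Martin's Axiom}

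\begin{document}

\begin{abstract}
Under Martin's Axiom and the failure of CH, the club-isomorphism types of coherent A-trees form a linear order without small gaps. We show that any linear order, once its small gaps are filled, can be forced to be this order. In particular the number of types can be any nonzero cardinal up to $2^{\aleph_1}$, with the continuum arbitrarily large. By contrast, $\MA_{\aleph_1}$ implies that the number of types of arbitrary pruned A-trees is $1$ or $2^{\aleph_1}$.
\end{abstract}

\maketitle

\section{Introduction}

The number of Aronszajn trees (A-trees), counted up to isomorphism on a club of levels, is very sensitive to forcing axioms. Abraham and Shelah \cite{AS} proved that this number is one under PFA and in certain models of $\MA$ with a large continuum (see also \cite{JK}), but that $\MA$ alone does not make it one. Recently Moore and Todorcevic \cite[Theorem 4.3]{MT}, and independently Polymeris \cite{P}, showed that $\MA_{\aleph_1}$ is consistent with a family of $2^{\aleph_1}$ \emph{coherent} A-trees, no two of which have club-isomorphic subtrees. These results give the two extremes. Our aim is to describe the whole range of possibilities.

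The appropriate invariant is an order type. In Section \ref{compare:sec} we show that under $\MA_{\aleph_1}$ the club-isomorphism types of coherent A-trees form a linear order, which we call $\Lc$. A \emph{gap} of a linear order $L$ is a partition of $L$ into possibly empty sets $A<B$ such that $A$ has no largest element and $B$ has no least element. The gap is \emph{$\lambda$-small} if the cofinality of $A$ and the coinitiality of $B$ are less than $\lambda$. Let $L^{(\lambda)}$ be $L$ with one point inserted into each $\lambda$-small gap. Our main result consists of the following two statements, proved in Sections \ref{cut:sec} and \ref{indep:sec}.
\begin{enumerate}[(a)]
\item If $\MA$ holds and CH fails, then $\Lc$ has no $2^{\aleph_0}$-small gaps.
\item Assume CH, let $\lambda=\lambda^{<\lambda}>\aleph_1$, and let $L$ be any nonempty linear order of cardinality at most $\lambda$. There is a cofinality-preserving forcing extension in which $\MA$ holds, $2^{\aleph_0}=2^{\aleph_1}=\lambda$, and $\Lc\cong L^{(\lambda)}$.
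\end{enumerate}
In (b) the order $L^{(\lambda)}$ is computed in the extension, and (a) shows that none of the inserted points can be omitted. Thus there can be exactly $\kappa$ types for any cardinal $1\leq\kappa\leq\lambda$, and $\Lc$ can be the unit interval. The orders of size less than the continuum which occur as $\Lc$ under $\MA$ are exactly the nonempty compact scattered ones.

Section \ref{cut:sec} also shows that the family of Moore, Todorcevic and Polymeris requires no special construction. It exists in \emph{every} model of $\MA_{\aleph_1}$ which is a c.c.c.\ extension of a model of CH.

Moore and Todorcevic list the following statements in decreasing order of strength over $\MA_{\aleph_1}$:
\begin{enumerate}
\item all pruned A-trees are club isomorphic;
\item all pruned Lipschitz trees are club isomorphic;
\item all Lipschitz trees are metrically isomorphic;
\item the ultrafilters $\Uc(T)$, for $T$ Lipschitz, are all Rudin--Keisler equivalent.
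\end{enumerate}
Section \ref{cons:sec} contains two further consequences of $\MA_{\aleph_1}$. The first completes a proof that these four statements are equivalent, and shows that when they fail there are $2^{\aleph_1}$ types of pruned A-trees. The second says that the least size of a basis for the Countryman lines is $2\cdot|\Lc|$.

\begin{rem}
The comparability of coherent trees, and the forcing of coherent trees with finite conditions, go back to Todorcevic \cite{T1}; see also \cite{BMS}. Statement (a) is a relative of the theorem of Martinez-Ranero and Todorcevic \cite{MRT} that under PFA the coherent trees, modulo finite shifts, form an $\aleph_2$-saturated chain. The case $|L|=1$ of (b) is due to Abraham and Shelah \cite[Theorem 7.1]{AS}. Interleaving generic clubs with a c.c.c.\ iteration is a method from \cite{AS} and \cite{ARS}, and the latter paper has results analogous to (b) for real order types. The poset we use to add the clubs is a variant of Asper\'o's \cite{A}.
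\end{rem}

\section{Preliminaries}

We use the terminology of \cite{MT}. From now on, A-trees are pruned, downward closed subsets of $\omega^{<\omega_1}$. A \emph{subtree} is an uncountable downward closed subset. A \emph{coherent tree} is an A-tree in which any two nodes of the same height differ at finitely many places. Under $\MA_{\aleph_1}$ every A-tree is special, and the Lipschitz trees are, up to isomorphism, the coherent ones (\cite{T1}; see \cite[Theorem 2.1]{MT}). Let $\mf$ be the least $\kappa$ for which $\MA_\kappa$ fails. We freely use the stationary form of the $\Delta$-system lemma, and the fact that every club in a c.c.c.\ extension contains a ground model club.

For nodes $s,t$, let $\Delta(s,t)$ be the largest $\xi\leq\min(\Ht(s),\Ht(t))$ with $s\res\xi=t\res\xi$. A sequence $r=\langle r_\alpha:\alpha\in X\rangle$ of nodes of an A-tree is \emph{high} if $X\subseteq\omega_1$ is uncountable and $\Ht(r_\alpha)\geq\alpha$ for all $\alpha\in X$. We put $\Delta_r(\alpha,\beta)=\Delta(r_\alpha,r_\beta)$. For each coherent tree $T$ fix a \emph{level sequence} $t=\langle t_\alpha:\alpha<\omega_1\rangle$ with $t_\alpha\in T_\alpha$, and write $\Delta_T$ for $\Delta_t$. For $e\subseteq\omega_1$, write
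\[
\xi\ll_e\eta \quad\text{if}\quad e\cap(\xi,\eta]\neq\varnothing,
\]
and write $\xi\sim_e\eta$ if neither $\xi\ll_e\eta$ nor $\eta\ll_e\xi$.

The next two lemmas are forms of a basic observation from \cite{T1}.

\begin{lem}\label{normal}
Let $T$ be a special A-tree and let $\Sigma$ be stationary. For $\delta\in\Sigma$ and $i<n$, let $u^i_\delta\in T$ have height at least $\delta$. There are a stationary $\Sigma'\subseteq\Sigma$ and $\zeta<\min\Sigma'$ such that for $\delta<\eps$ in $\Sigma'$ and $i,j<n$:
\begin{enumerate}[\upshape(i)]
\item if $\Delta(u^i_\delta,u^j_\delta)<\delta$, then $\Delta(u^i_\delta,u^j_\eps)=\Delta(u^i_\delta,u^j_\delta)=\Delta(u^i_\eps,u^j_\eps)<\zeta$;
\item otherwise $\Delta(u^i_\eps,u^j_\eps)\geq\eps$ and $\Delta(u^i_\delta,u^j_\eps)=\Delta(u^i_\delta,u^i_\eps)\in[\zeta,\delta)$. If $T$ is coherent, the latter ordinal is $\Delta_T(\delta,\eps)$.
\end{enumerate}
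Any larger $\zeta$ also works after $\Sigma'$ is shrunk further.
\end{lem}

\begin{proof}
If $T$ is coherent, add $t_\delta$ to the list. Pressing down gives $\zeta$ such that, for stationarily many limit $\delta$, any two distinct nodes $u^i_\delta\res\delta$ and $u^j_\delta\res\delta$ differ below $\zeta$ and, in the coherent case, agree on $[\zeta,\delta)$. Since $T$ is special and has countable levels, we can also arrange for each $i$ that $u^i_\delta\res\zeta$ is independent of $\delta$ and that the nodes $u^i_\delta\res\delta$ form an antichain. The conclusions follow.
\end{proof}

Consider a relation among finitely many functions $\Delta_T$ with $T$ special and coherent, for instance $\Delta_S\ll_D\Delta_T$. A set $X\subseteq\omega_1$ is \emph{homogeneous} if the relation is true at $(\alpha,\beta)$ for all $\alpha\neq\beta$ in $X$. The relation holds \emph{almost everywhere} (a.e.) if it has an uncountable homogeneous set. It is \emph{positive} if its negation does not hold a.e.

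\begin{lem}\label{transfer}
\begin{enumerate}[\upshape(1)]
\item Every high sequence $r$ in a special coherent tree $T$ has an uncountable subsequence on which $\Delta_r(\alpha,\beta)=\Delta_T(\alpha,\beta)<\min(\alpha,\beta)$ for $\alpha\neq\beta$.
\item If a relation holds a.e., then every uncountable set has an uncountable homogeneous subset.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose for each $\delta$ an index $\alpha(\delta)\geq\delta$ of $r$, and apply Lemma \ref{normal} to $r_{\alpha(\delta)}$ and $t_{\alpha(\delta)}$. For (2), let $Z$ be an uncountable homogeneous set. For each $\alpha$ in the given set choose $z(\alpha)\in Z$ above $\alpha$, and apply (1) to $\langle t_{z(\alpha)}\rangle$ in each tree involved.
\end{proof}

Hence the relations which hold a.e.\ are positive, are closed under finite conjunctions, and do not depend on the choice of level sequences. Todorcevic's filter is $\Uc(T)=\{U\subseteq\omega_1:\Delta_T\in U\text{ a.e.}\}$. It is a uniform ultrafilter under $\MA_{\aleph_1}$ \cite{T1}.

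We also need a case of a theorem of Erd\H{o}s and Specker \cite{ES}.

\begin{lem}\label{free}
Let $Y_0\subseteq\omega_1$ be uncountable, and suppose the sets $F(\eps)\subseteq\eps$, for $\eps\in Y_0$, have order types bounded in $\omega_1$. There is an uncountable $Y\subseteq Y_0$ with $F(\eps)\cap Y=\varnothing$ for all $\eps\in Y$.
\end{lem}

\begin{proof}
Let $\rho$ be least such that some uncountable $Y\subseteq Y_0$ satisfies $\ot(F(\eps)\cap Y)\leq\rho$ for all $\eps\in Y$. If for some $\gamma$ there are uncountably many $\eps\in Y$ with $F(\eps)\cap Y\subseteq\gamma$, then those above $\gamma$ are as required. Otherwise choose recursively an uncountable $Y'\subseteq Y$ such that, for $\eps\in Y'$, the set $F(\eps)\cap Y$ has an element above all of $Y'\cap\eps$. Then $\ot(F(\eps)\cap Y')<\rho$ for all $\eps\in Y'$. The pigeonhole principle now contradicts the minimality of $\rho$.
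\end{proof}

\section{Comparing coherent trees with a c.c.c.\ poset}\label{compare:sec}

For special coherent trees $S$ and $T$, define
\begin{align*}
S\approx T&\quad\text{if }\Delta_S\sim_D\Delta_T\text{ a.e.\ for some club }D,\\
S\ll T&\quad\text{if }\Delta_S\ll_D\Delta_T\text{ a.e.\ for every club }D.
\end{align*}
Shrinking $D$ weakens $\sim_D$ and strengthens $\ll_D$. It follows that $\approx$ is an equivalence relation and that $\ll$ induces a strict partial order on its classes. This order is $\Lc$. The relation $\approx$ persists in extensions which preserve $\omega_1$, and $\ll$ persists in c.c.c.\ extensions.

The following lemma is close to the arguments of \cite[\S6]{AS} and \cite[\S3]{P}.

\begin{lem}\label{homog}
Let $\Rc$ be a set of relations of the form $\Delta_S\ll_D\Delta_T$ or $\Delta_S\sim_D\Delta_T$, where the trees are special and coherent and the sets $D$ are clubs. If every finite conjunction from $\Rc$ is positive, then a c.c.c.\ poset of size at most $|\Rc|+\aleph_1$ forces each member of $\Rc$ to hold a.e. Under $\MA_{\aleph_1}$, for each positive relation of either form, $\omega_1$ is a countable union of homogeneous sets.
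\end{lem}

\begin{proof}
Conditions are finite partial functions $p$ from $\Rc\times\omega_1$ to $\omega$ such that each set $\{\alpha:p(\rho,\alpha)=m\}$ is homogeneous for $\rho$. Any pair can be added to the domain by using a new value, so it suffices to check the c.c.c.

Given conditions $p_\delta$ $(\delta<\omega_1)$, pass to a stationary $\Sigma$ on which the sets of relations occurring in $p_\delta$ form a $\Delta$-system with root $\Rc_0$. We may assume that the ordinals below $\delta$ occurring in $p_\delta$ are fixed, and that the others are $\alpha^0_\delta<\dots<\alpha^{n-1}_\delta$, all below the next element of $\Sigma$. We may also assume that the maps $\alpha^i_\delta\mapsto\alpha^i_\eps$, together with the identity on the fixed ordinals, identify the restrictions of the conditions to $\Rc_0\times\omega_1$. Apply Lemma \ref{normal} to the nodes $t_{\alpha^i_\delta}$ in each tree of $\Rc_0$, arranging that $\Sigma\cup\{\zeta\}$ is contained in each club of $\Rc_0$. Choose $\delta<\eps$ in $\Sigma$ at which all of $\Rc_0$ is true.

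Suppose that $p_\delta(\rho,\alpha^i_\delta)=p_\eps(\rho,\alpha^j_\eps)$, where $\rho\in\Rc_0$ concerns $S$, $T$ and $D$. We check $\rho$ at $(\alpha^i_\delta,\alpha^j_\eps)$. If $i=j$, the two values are those at $(\delta,\eps)$. If $i\neq j$, then $\rho$ is true at $(\alpha^i_\delta,\alpha^j_\delta)$. In passing to $(\alpha^i_\delta,\alpha^j_\eps)$, a value below $\delta$ is unchanged, and a value at least $\delta$ is replaced by the corresponding value at $(\delta,\eps)$. So $\rho$ remains true if neither or both are replaced. If exactly one is replaced, then $\delta\in D$ separated the two values, and now $\zeta\in D$ separates them in the same order. Thus $p_\delta\cup p_\eps$ is a condition.
\end{proof}

\begin{cor}\label{linear}
Assume $\MA_{\aleph_1}$. Then $\Lc$ is a linear order.
\end{cor}

\begin{proof}
Given $S$, $T$ and $D$, one of $\Delta_S\ll_D\Delta_T$, $\Delta_S\sim_D\Delta_T$ and $\Delta_T\ll_D\Delta_S$ is positive, since their negations cannot all hold a.e. That relation holds a.e.\ by Lemma \ref{homog}. If the middle case never occurs, the direction is independent of $D$, since $\Delta_S<\Delta_T$ and $\Delta_T<\Delta_S$ cannot both hold a.e.
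\end{proof}

\begin{lem}\label{aligned}
Assume $\MA_{\aleph_1}$. Let $R$ be an A-tree, $T$ a coherent tree and $E$ a club. If every high sequence $r$ in $R$ has an uncountable subsequence on which $\Delta_r\sim_E\Delta_T$, then $R$ and $T$ are club isomorphic.
\end{lem}

\begin{proof}
Shrink $E$ so that every node of $R\res E$ and of $T\res E$ has infinitely many immediate successors. Let $Q$ consist of the finite level-preserving partial maps $q$ from $R\res E$ to $T\res E$ such that $\Delta(s,s')\sim_E\Delta(q(s),q(s'))$ for all $s,s'$ in the domain. Any node can be added to the domain or range of a condition \cite[Proposition 3.1]{MT}, so it suffices to show that $Q$ is c.c.c.

Given $q_\delta$ $(\delta\in E)$, we may assume that the part of $q_\delta$ below level $\delta$ is constant. List the rest as $r^i_\delta\mapsto u^i_\delta$ $(i<n)$ and apply Lemma \ref{normal} in both trees. Since $\delta\in E$, each pair $i,j$ falls under the same clause of that lemma in the two trees. By hypothesis there are $\delta<\eps$, with $q_\delta$ below level $\eps$, such that $\Delta(r^i_\delta,r^i_\eps)\sim_E\Delta_T(\delta,\eps)$ for all $i$. Then $q_\delta\cup q_\eps\in Q$.
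\end{proof}

Recall that $S$ and $T$ are \emph{metrically isomorphic} if there are an uncountable $\Gamma$ and nodes $s_\alpha\in S_\alpha$, $t_\alpha\in T_\alpha$ $(\alpha\in\Gamma)$ such that, for all $\alpha,\beta,\gamma\in\Gamma$,
\[
\Delta_s(\alpha,\beta)<\Delta_s(\alpha,\gamma)\iff\Delta_t(\alpha,\beta)<\Delta_t(\alpha,\gamma).
\]
The next theorem sharpens the results of \cite[\S5]{MT} for pairs of coherent trees.

\begin{thm}\label{classify}
Assume $\MA_{\aleph_1}$. The following are equivalent for coherent trees $S$ and $T$:
\begin{enumerate}[\upshape(1)]
\item $S\approx T$;
\item $S$ and $T$ are club isomorphic;
\item $S$ and $T$ have club-isomorphic subtrees;
\item $S$ and $T$ are metrically isomorphic;
\item $\Uc(S)\equiv_{\mathrm{RK}}\Uc(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{transfer} and \ref{aligned} show that (1) implies (2), which implies (3). An isomorphism between subtrees restricted to a club $E$ gives high sequences $s,t$ with $\Delta_s\sim_E\Delta_t$. So (3) implies (1) by Lemma \ref{transfer}.

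Write $\Delta_S(X)=\{\Delta_S(\alpha,\beta):\alpha\neq\beta\in X\}$. We claim that for each club $E$ there is an uncountable $X$ with the following properties. Distinct elements of $\Delta_S(X)$ are $\sim_E$-inequivalent, and likewise for $\Delta_T(X)$. If $S\not\approx T$, then no element of $\Delta_S(X)$ is $\sim_E$-equivalent to an element of $\Delta_T(X)$.

It suffices to show that the poset of finite sets with these properties is c.c.c. Given conditions $p_\delta$ $(\delta\in E)$, press down and apply Lemma \ref{normal} with $\zeta\in E$. For $R\in\{S,T\}$ and $\delta<\eps$ in the resulting set,
\[
\Delta_R(p_\delta\cup p_\eps)\subseteq\Delta_R(p_\delta)\cup\Delta_R(p_\eps)\cup\{\Delta_R(\delta,\eps)\}.
\]
We may assume that the first two sets on the right have a common part below $\zeta$, and that their remainders lie in $[\delta,\eps)$ and $[\eps,\omega_1)$ respectively. The last ordinal lies in $[\zeta,\delta)$. If $S\not\approx T$, choose $\delta,\eps$ with $\Delta_S(\delta,\eps)\not\sim_E\Delta_T(\delta,\eps)$. Then $p_\delta\cup p_\eps$ is a condition, proving the claim.

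If $E$ witnesses (1), shrink $X$ so that $\Delta_S\sim_E\Delta_T$ on $X$ and both values lie below the arguments. Then $\Delta_S(\alpha,\beta)\mapsto\Delta_T(\alpha,\beta)$ is a well-defined order isomorphism from $\Delta_S(X)$ to $\Delta_T(X)$. This gives (4) and (5).

Suppose a permutation $g$ of $\omega_1$ witnesses (5), and let $E$ be a club of ordinals closed under $g$ and $g^{-1}$. Then $g(\xi)\sim_E\xi$ for all $\xi$. The sets $g[\Delta_S(X)]$ and $\Delta_T(X)$ belong to $\Uc(T)$, so they intersect. Hence $S\approx T$ by the choice of $X$.

Finally, suppose that $s,t,\Gamma$ witness (4) and that $S\ll T$. There are $\alpha,\beta\in\Gamma$ and a countable $N\prec H(\theta)$ containing $s$ and $t$ such that $\Delta_s(\alpha,\beta)<N\cap\omega_1\leq\Delta_t(\alpha,\beta)$. By elementarity some $\gamma\in\Gamma\cap N$ has $\Delta_s(\alpha,\gamma)>\Delta_s(\alpha,\beta)$. But $\Delta_t(\alpha,\gamma)\leq\gamma<\Delta_t(\alpha,\beta)$, a contradiction. By symmetry and Corollary \ref{linear}, (4) implies (1).
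\end{proof}

\section{Forcing a coherent tree into a cut}\label{cut:sec}

In this section we add a coherent tree in a prescribed position. The requirements on the tree are indexed by initial segments of clubs rather than by the clubs themselves. This allows few dense sets to take care of many clubs.

\begin{lem}\label{insert}
Assume $\MA_{\aleph_1}$. Let $\Ac$ and $\Bc$ be sets of high sequences indexed by $\omega_1$. Suppose either that one of them is empty, or that they consist of level sequences of coherent trees, with each tree from $\Ac$ being $\ll$ each tree from $\Bc$. Let $\Ec$ be a family of closed bounded subsets of $\omega_1$ with nonzero maxima, and put $\kappa=\aleph_1+|\Ac|+|\Bc|+|\Ec|$.

There are a c.c.c.\ poset of size $\kappa$ and $\kappa$ dense sets such that any filter meeting these sets determines a coherent tree $S$ with the following property. Suppose $D$ is a club with $D\cap(\alpha+1)\in\Ec$ for all nonzero $\alpha\in D$. For each $r\in\Ac$, the club $D$ is a countable union of sets on which $\Delta_r\ll_D\Delta_S$. For each $r\in\Bc$, it is a countable union of sets on which $\Delta_S\ll_D\Delta_r$.
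\end{lem}

\begin{proof}
Let $e\wedge e'$ be the largest common initial segment of the sets $e$ and $e'$. Write $\xi\lhd_f\eta$ if either $\xi\ll_f\eta$ or $f\subseteq[0,\min(\xi,\eta)]$. Observe that
\begin{equation}\label{trunc}
\text{if $\xi\lhd_f\eta$ and $f'$ is an initial segment of $f$, then $\xi\lhd_{f'}\eta$.}
\end{equation}

\emph{The poset.} A condition $p$ consists of the following.
\begin{itemize}
\item Finite sets $F\subseteq[1,\omega_1)$ and $Z\subseteq\omega_1$ with $0\in Z$.
\item Functions $s_\alpha:Z\cap\alpha\to\omega$ $(\alpha\in F)$, any two of which disagree somewhere. We write $\Delta_p(\alpha,\beta)$ for the first disagreement, and put $\Delta_p(\alpha,\alpha)=\alpha$.
\item A finite partial function $c$ from $(\Ac\cup\Bc)\times\Ec$ to $\omega$, with $\max e\in F$ whenever $c(r,e)$ is defined.
\end{itemize}
Whenever $c(r,e)=c(r,e')$, $\alpha=\max e$ and $\alpha'=\max e'$, we require that
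\begin{equation}\label{req}
\begin{aligned}
\Delta_r(\alpha,\alpha')&\lhd_{e\wedge e'}\Delta_p(\alpha,\alpha')&&\text{if }r\in\Ac,\\
\Delta_p(\alpha,\alpha')&\lhd_{e\wedge e'}\Delta_r(\alpha,\alpha')&&\text{if }r\in\Bc.
\end{aligned}
\end{equation}
This is automatic if $\alpha=\alpha'$. Put $q\leq p$ if $q$ extends $p$ in each coordinate and, for $\alpha,\beta\in F^p$, the functions $s^q_\alpha$ and $s^q_\beta$ agree on $(Z^q\setminus Z^p)\cap\alpha\cap\beta$.

We can add any nonzero ordinal to $F$ by using a new value at $0$, any ordinal to $Z$ by using the value $0$, and any pair to the domain of $c$ by using a new value. A filter meeting the corresponding dense sets gives pairwise incomparable functions $s_\alpha:\alpha\to\omega$, any two of which disagree only finitely often. Let $S$ consist of the empty sequence and their finite modifications, with level sequence $\langle s_\alpha\rangle$. If $S$ had an uncountable branch, pressing down would give two comparable $s_\alpha$. So $S$ is a coherent tree.

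Given $D$ and $r$, partition $D\setminus\{0\}$ according to the value of $c(r,D\cap(\alpha+1))$. If $\alpha<\alpha'$ lie in one piece, then \eqref{req} holds with $e\wedge e'=D\cap(\alpha+1)$. As $\Delta_S(\alpha,\alpha')<\alpha$, it holds by the first alternative in the definition of $\lhd$. Thus $S$ has the required property. It remains to prove the c.c.c.

\emph{Refining a sequence of conditions.} Let $p_\delta$ $(\delta<\omega_1)$ be given. List the set $F$ of $p_\delta$ increasingly as $\langle\alpha^i_\delta\rangle_i$, and list the members of $\Ec$ occurring in $p_\delta$ as $\langle e^l_\delta:l<n\rangle$. By pressing down and Lemma \ref{normal}, there are a stationary set $\Sigma$ of limit ordinals and $\zeta_0<\zeta<\min\Sigma$ with the following properties for $\delta\in\Sigma$.
\begin{itemize}
\item The sets of sequences $r$ occurring in the conditions form a $\Delta$-system with root $\Rc$. The lengths of the lists, the index of $\max e^l_\delta$, and the partial function $(r,l)\mapsto c_\delta(r,e^l_\delta)$ for $r\in\Rc$ are constant.
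\item $F_\delta\cap\delta$ and $Z_\delta\cap\delta$ are constant subsets of $\zeta_0$, and the restriction of $s_{\alpha^i_\delta}$ to $Z_\delta\cap\delta$ is constant. The sets $F_\delta$ and $Z_\delta$ lie below the next element of $\Sigma$.
\item If $d$ is $\Delta_{p_\delta}$, or $\Delta_r$ with $r\in\Rc$, then $d(\alpha^i_\delta,\alpha^j_\delta)$ is either always at least $\delta$ or a constant below $\zeta_0$. For each $r\in\Rc$, Lemma \ref{normal} holds with this $\zeta$ for the nodes $r_{\alpha^i_\delta}$ with $\alpha^i_\delta\geq\delta$.
\item Either $e^l_\delta\cap\delta\subseteq\zeta_0$ for all $\delta$, or for all $\delta$ this set is cofinal in $\delta$ and meets $[\zeta_0,\zeta)$.
\item Whether $e^l_\delta$ and $e^{l'}_\delta$ differ below $\delta$ is independent of $\delta$. If they do, their least difference is a constant below $\zeta_0$, and it always belongs to the same one of them.
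\end{itemize}

Given $\delta<\eps$ in $\Sigma$ and $\gamma\in[\zeta,\delta)$, form $q$ from the union of $p_\delta$ and $p_\eps$ by adding $\gamma$ to $Z$. Put $s_\alpha(\gamma)=0$ for $\alpha\in F_\delta\setminus\delta$. For $\alpha\in F_\eps\setminus\eps$, put $s_\alpha(\gamma)=1$ and let $s_\alpha$ vanish on $Z_\delta\setminus\delta$. The union $c_\delta\cup c_\eps$ is a function, since $e^l_\delta=e^{l'}_\eps$ implies $l=l'$. So $q$ is a common extension provided it satisfies \eqref{req}.

Let $d$ be $\Delta_q$, or $\Delta_r$ with $r\in\Rc$. If $d(\alpha^i_\delta,\alpha^j_\delta)<\delta$, then $d(\alpha^i_\delta,\alpha^j_\eps)$ equals it. Otherwise $d(\alpha^i_\delta,\alpha^j_\eps)$ lies in $[\zeta,\delta)$, and we call it a \emph{new value}. All new values of $\Delta_q$ equal $\gamma$.

\emph{Choosing $\delta$, $\eps$ and $\gamma$.} Let $C_0=\omega_1$. Let $C_{k+1}$ be a club of limit points of $C_k$, each of the form $N\cap\omega_1$ for a countable $N\prec H(\theta)$ containing $\langle p_\delta:\delta\in\Sigma\rangle$ and $C_k$. Fix $\eps\in\Sigma\cap C_{n+1}$. There are $k\leq n$ and an interval $J=(\gamma_0,\mu)\subseteq(\zeta,\eps)$ with $\mu\in C_{k+1}$ such that
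\begin{equation}\label{measure}
\text{each $e^l_\eps$ is either disjoint from $J$ or contains $C_k\cap J$.}
\end{equation}
To find them, start with $k=n$ and $J=(\zeta,\eps)$. Suppose some $e^l_\eps$ meets $J$ but omits a point $\mu'\in C_k\cap J$. As $e^l_\eps$ is closed, we can replace $J$ by a subinterval with supremum $\mu'$ which is disjoint from $e^l_\eps$, and replace $k$ by $k-1$. Each step makes one more of the $n$ sets disjoint from $J$, so the process stops.

Put $C=C_k$, let $C'$ be its set of limit points, and let $N$ witness $\mu\in C_{k+1}$. We find $\delta\in\Sigma\cap N$ and $\gamma<\delta$ such that $\gamma$ and all new values lie in $J$, and
\begin{equation}\label{sep}
\begin{aligned}
\xi&\ll_C\gamma&&\text{for each new value $\xi$ of $\Delta_r$, }r\in\Rc\cap\Ac,\\
\gamma&\ll_C\xi&&\text{for each new value $\xi$ of $\Delta_r$, }r\in\Rc\cap\Bc.
\end{aligned}
\end{equation}
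Fix $\nu\in J$ and $X\in N$ with $\eps\in X$. By elementarity there is $\delta\in\Sigma\cap X\cap N$ above $\nu$ such that $r_{\alpha^i_\delta}\res\nu=r_{\alpha^i_\eps}\res\nu$ for all $r\in\Rc$ and all $i$ with $\alpha^i_\eps\geq\eps$. The new values of each $\Delta_r$ then lie in $[\nu,\delta)$. There are three cases.
\begin{itemize}
\item If $\Rc\cap\Bc=\varnothing$, use $X=C'$ and any $\nu\in J$. Take $\gamma\in C\cap\delta$ above $\nu$ and all these values.
\item If $\Rc\cap\Ac=\varnothing$, take $\gamma=\gamma_0+1$, and use $X=\omega_1$ and $\nu\in C\cap(\gamma,\mu)$.
\item Otherwise the sequences in $\Rc$ are level sequences of coherent trees, and the new values are the ordinals $\Delta_r(\delta,\eps)$. By Lemma \ref{homog} in $N$, there is $X\in N$ containing $\eps$ which is homogeneous for $\Delta_r\ll_{C'}\Delta_{r'}$ whenever $r\in\Rc\cap\Ac$ and $r'\in\Rc\cap\Bc$. Use this $X$ and any $\nu\in J$. Some $\mu'\in C'$ is then greater than all the values from $\Ac$ and at most all the values from $\Bc$. Take $\gamma\in C\cap\mu'$ above the values from $\Ac$.
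\end{itemize}

\emph{Verifying \eqref{req}.} Suppose that $r\in\Rc$, $e=e^l_\delta$, $e'=e^{l'}_\eps$ and $c_\delta(r,e)=c_\eps(r,e')$. Put $f=e\wedge e'$ and $g=e^l_\delta\wedge e^{l'}_\delta$. Write \eqref{req} for $e^l_\delta,e^{l'}_\delta$ in $p_\delta$ as $\xi\lhd_g\eta$. We must show $\xi^*\lhd_f\eta^*$, where a star leaves an ordinal below $\delta$ unchanged and replaces any other by the corresponding new value.

Suppose first that $g\cap\delta$ is bounded in $\delta$. We claim that $f$ is an initial segment of $g$ contained in $\zeta$. If $e^l_\delta$ and $e^{l'}_\delta$ differ below $\delta$, then $e$ and $e'$ differ at their least difference, and the claim follows. If not, then $e'\cap\eps\subseteq\zeta$ and $e\subseteq\eps$, so $f$ is an initial segment of $e\cap\zeta=g\cap\zeta$. Now $\xi\lhd_f\eta$ by \eqref{trunc}. Since $f\subseteq\zeta$, passing to $\xi^*,\eta^*$ does not affect this.

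Suppose next that $g\cap\delta$ is cofinal in $\delta$, so that $\delta\in g$. If $\xi<\delta$, then $\xi\ll_g\eta$ and $\xi^*=\xi<\zeta_0$. Either $\eta^*=\eta$, or $\eta^*\geq\zeta$ and $e$ meets $[\zeta_0,\zeta)$. In both cases $\xi^*\ll_e\eta^*$, and \eqref{trunc} applies.

If instead $\xi\geq\delta$, then also $\eta\geq\delta$. Thus $\xi^*,\eta^*\in J$, and $\xi^*\ll_C\eta^*$ by \eqref{sep}. If $e'$ contains $C\cap J$, then $\xi^*\ll_{e'}\eta^*$, and \eqref{trunc} applies. Otherwise $e'$ is disjoint from $J$ by \eqref{measure}. Since $p_\delta\in N$, we have $e\subseteq\mu$. Hence $f\subseteq[0,\gamma_0]$, and again $\xi^*\lhd_f\eta^*$.
\end{proof}

\begin{thm}\label{gaps}
Assume $\MA_{\aleph_1}$.
\begin{enumerate}[\upshape(1)]
\item If $A<B$ are subsets of $\Lc$ of size less than $\mf$, then $A\leq z\leq B$ for some $z\in\Lc$. Thus $\Lc$ has no $\mf$-small gaps.
\item Either $\Lc$ is scattered or $|\Lc|=2^{\aleph_1}$.
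\item If the universe is a c.c.c.\ extension of a model of CH, then in \textup{(1)} we can get $A<z<B$. In this case $|\Lc|=2^{\aleph_1}$, and if $\MA$ holds then $\Lc$ is the saturated dense linear order without endpoints of size $2^{\aleph_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Lemma \ref{insert} to representatives of $A$ and $B$, with $\Ec=\{[0,\alpha]:0<\alpha<\omega_1\}$ and $D=\omega_1$. For (2), a copy of $\mathbb{Q}$ in $\Lc$ gives by (1) a different point for each irrational cut. So $|\Lc|\geq2^{\aleph_0}=2^{\aleph_1}$, and there are only $2^{\aleph_1}$ A-trees. For (3), let $\Ec$ consist of the closed bounded sets with nonzero maxima in the model of CH. Then $|\Ec|=\aleph_1$, and every club contains a club to which the conclusion of Lemma \ref{insert} applies. The remaining assertions follow from this and (2).
\end{proof}

\section{Independence results with $\MA$}\label{indep:sec}

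By Theorem \ref{gaps}(3), the construction of a model with prescribed $\Lc$ cannot consist of c.c.c.\ forcing over a model of CH. We will add many Baumgartner clubs, each of which is used to collapse certain intervals of $\Lc$ while keeping these intervals apart.

Let $V_0$ be a model containing a function $h:\omega_1\to\omega_1$, whose values are infinite indecomposable ordinals, with the following property:
\begin{equation}\label{bound}
\parbox{0.85\textwidth}{Every set $I$ of at most $\aleph_1$ ordinals is the union of a continuous increasing sequence $\langle I_\delta:\delta<\omega_1\rangle$ with $\ot(I_\delta)<h(\delta)$ for all large enough $\delta$.}
\end{equation}
For any set $I$ of ordinals, define $\Cb_I$ in $V_0$ to consist of the pairs $c=(a,B)$ such that:
\begin{itemize}
\item $a$ assigns to each $\delta<\omega_1$ a set $a(\delta)\subseteq I$ of order type less than $h(\delta)$, and all but finitely many of these sets are empty;
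\item $B$ is a finite set of triples $(i,\alpha,\beta)$ with $i\in I$ and $\alpha<\beta<\omega_1$;
\item if $(i,\alpha,\beta)\in B$ and $\alpha<\delta\leq\beta$, then $i\notin a(\delta)$.
\end{itemize}
The order is pointwise reverse inclusion. Since $h(\delta)$ is indecomposable, the pointwise union $c\cup c'$ of two conditions can fail to be a condition only because of the last clause. For disjoint $I$ and $J$ we have $\Cb_{I\cup J}\cong\Cb_I\times\Cb_J$. Write $H\res J$ for the restriction to $\Cb_J$ of a generic filter $H$.

For $i\in I$, let $E_i$ be the set of $\delta$ such that $i\in a(\delta)$ for some $(a,B)\in H$. This set is unbounded in $\omega_1$. It is closed, because if $\delta$ is a limit and $i\notin a(\delta)$, then $(i,\alpha,\delta)$ can be added to $B$ for some $\alpha<\delta$.

In the next two lemmas we work in an outer model $W$ of $V_0$ with the same $\omega_1$, in which every set of $\aleph_1$ ordinals is covered by a set of size $\aleph_1$ in $V_0$. The sets $I$ and the posets $\Cb_I$ are always those of $V_0$. If $|I|\leq\aleph_1$ in $V_0$, fix $\langle I_\delta\rangle$ as in \eqref{bound}. For large $\delta$, let $m_\delta$ be the condition with $a(\delta)=I_\delta$ and no other information. For each $c\in\Cb_I$, the union $c\cup m_\delta$ is a condition for all large $\delta$.

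\begin{lem}\label{amalg}
Suppose that $|I|\leq\aleph_1$ in $V_0$, that $\Sigma$ is stationary, and that $c_\delta\leq m_\delta$ for $\delta\in\Sigma$. There are an uncountable $Y\subseteq\Sigma$ and $\zeta<\min Y$ such that, for $\delta<\eps$ in $Y$ and finite $Z\subseteq[\zeta,\delta)$,
\[
(a,B)=c_\delta\cup c_\eps\cup\bigcup_{\mu\in Z}m_\mu
\]
is a condition, and $a(\mu)=\varnothing$ for $\mu\in[\zeta,\delta)\setminus Z$.
\end{lem}

\begin{proof}
Write $c_\delta=(a_\delta,B_\delta)$. Any $(i,\alpha,\beta)\in B_\delta$ with $i\in I_\delta$ and $\alpha<\delta$ has $\beta<\delta$. By pressing down, we may assume that the set of these triples is a constant $B^*$, and that $\{\mu<\delta:a_\delta(\mu)\neq\varnothing\}$ is constant. Let $\zeta$ bound this set and the countable ordinals $\alpha,\beta$ in $B^*$, and let it be large enough that $m_\mu$ is defined for $\mu\geq\zeta$. We may assume that $\zeta<\min\Sigma$, and that for $\delta<\eps$ in $\Sigma$ the condition $c_\delta$ involves only levels below $\eps$ and indices in $I_\eps$.

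The sets $a^*_\eps=\bigcup_{\mu<\zeta}a_\eps(\mu)$ have order types bounded in $\omega_1$. List the indices outside $I_\delta$ which occur in $B_\delta$ as $i^v_\delta$ $(v<n)$, with $n$ constant. For each $v$ these ordinals are distinct, so on an uncountable set they increase with $\delta$. On that set, the order types of $\{\delta<\eps:i^v_\delta\in a^*_\eps\}$ are bounded. Applying Lemma \ref{free} for each $v$, we get an uncountable $Y$ such that $i^v_\delta\notin a^*_\eps$ for all $v$ and all $\delta<\eps$ in $Y$.

Suppose that $(i,\alpha,\beta)\in B$, $\alpha<\mu\leq\beta$ and $i\in a(\mu)$. There are three possibilities.
\begin{itemize}
\item $i\in a_\delta(\mu)$ and the triple is in $B_\eps$. Then $i\in I_\eps$ and $\alpha<\eps$, so the triple is in $B^*\subseteq B_\delta$.
\item $i\in a_\eps(\mu)$ and the triple is in $B_\delta$. Then $\mu<\eps$, so $\mu<\zeta$ and $i\in a^*_\eps$. Hence $i\in I_\delta$, and the triple is in $B^*\subseteq B_\eps$.
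\item $\mu\in Z$ and $i\in I_\mu$. Then the triple is in $B^*$, so $\beta<\zeta\leq\mu$.
\end{itemize}
Each is a contradiction. The last assertion follows from the choice of $\zeta$.
\end{proof}

\begin{lem}\label{key}
Let $I\in V_0$ be any set of ordinals. The following hold in $W$.
\begin{enumerate}[\upshape(1)]
\item $\Cb_I$ is $\aleph_2$-c.c., preserves $\omega_1$, and preserves the c.c.c.\ of every poset in $W$.
\item Let $T^0\ll\dots\ll T^k$ be special coherent trees, let $i\in I$, and let $K\subseteq k$. Write $\Delta_l$ for $\Delta_{T^l}$. Then $\Cb_I$ forces that for every club $D$ the following relation is positive:
\[
\Delta_0<\dots<\Delta_k,\qquad \Delta_l\sim_{E_i}\Delta_{l+1}\ \ (l\in K),\qquad \Delta_l\ll_D\Delta_{l+1}\ \ (l\in k\setminus K).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Given conditions $(a_\nu,B_\nu)$ $(\nu<\omega_2)$, let $u_\nu$ be the finite set of indices occurring in $B_\nu$. We may assume that these sets form a $\Delta$-system with root $u$, and that all $B_\nu$ have the same triples with index in $u$. Each countable set $b_\nu=\bigcup_\delta a_\nu(\delta)$ meets only countably many of the sets $u_{\nu'}\setminus u$. Choose $\nu\geq\omega_1$ with $u_\nu\setminus u$ disjoint from $\bigcup_{\nu'<\omega_1}b_{\nu'}$. Then choose $\nu'<\omega_1$ with $u_{\nu'}\setminus u$ disjoint from $b_\nu$. These two conditions are compatible, so $\Cb_I$ is $\aleph_2$-c.c.

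By this chain condition, the covering assumption and the product decomposition, it suffices to prove the other assertions when $|I|\leq\aleph_1$ in $V_0$.

Suppose $c$ forces that $\dot f:\omega\to\omega_1^W$ is unbounded. Choose $c_\delta\leq c\cup m_\delta$ forcing $\dot f(n_\delta)=\beta_\delta\geq\delta$, and make $n_\delta$ constant on a stationary set. Lemma \ref{amalg} gives compatible $c_\delta,c_\eps$ with $\beta_\delta<\eps$, which is absurd. Similarly, suppose $c$ forces that $\langle\dot q_\delta:\delta<\omega_1\rangle$ is an antichain in a poset $Q\in W$. Choose $c_\delta\leq c\cup m_\delta$ deciding $\dot q_\delta$. Uncountably many of these conditions are pairwise compatible, so $Q$ is not c.c.c.\ in $W$. This proves (1).

For (2), let $\dot D$ be a name for a club. We claim that there is a club $C\in W$ such that $m_\mu\Vdash\mu\in\dot D$ for all $\mu\in C$. Otherwise, for stationarily many limit $\delta$, some $c_\delta\leq m_\delta$ forces $\sup(\dot D\cap\delta)=\gamma_\delta<\delta$ and $\min(\dot D\setminus\delta)=\beta_\delta$. Make $\gamma_\delta$ constant. Lemma \ref{amalg} gives compatible $c_\delta,c_\eps$ with $\beta_\delta<\eps$, and these force contradictory statements.

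Now suppose $c$ forces that $\dot X\subseteq\omega_1$ is uncountable. Choose $c_\delta\leq c\cup m_\delta$ and $\alpha_\delta\geq\delta$ with $c_\delta\Vdash\alpha_\delta\in\dot X$, and let $Y$ and $\zeta$ be given by Lemma \ref{amalg}. By Lemma \ref{transfer}, there are $\delta<\eps$ in $Y$ such that the ordinals $\xi_l=\Delta_l(\alpha_\delta,\alpha_\eps)$ satisfy
\[
\zeta\leq\xi_0\ll_C\xi_1\ll_C\dots\ll_C\xi_k<\delta.
\]
For $l\in k\setminus K$ choose $\mu_l\in C\cap(\xi_l,\xi_{l+1}]$, and adjoin $m_{\mu_l}$ to $c_\delta\cup c_\eps$. For $l\in K$ adjoin the triple $(i,\xi_l,\xi_{l+1})$. The result is a condition by Lemma \ref{amalg}, since the intervals $(\xi_l,\xi_{l+1}]$ are disjoint. It forces that $\alpha_\delta$ and $\alpha_\eps$ are distinct elements of $\dot X$ at which the relation is true.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Assume CH. Let $\lambda=\lambda^{<\lambda}>\aleph_1$, and let $L$ be a nonempty linear order of size at most $\lambda$. There is a cofinality-preserving forcing extension satisfying
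\[
\MA,\qquad 2^{\aleph_0}=2^{\aleph_1}=\lambda,\qquad \Lc\cong L^{(\lambda)}.
\]
\end{thm}

\begin{proof}
First force with the Hechler poset for $\omega_1^{\omega_1}$, which adds a function dominating each ground model function on a tail. This poset is $\sigma$-closed, is $\aleph_2$-c.c.\ by CH, and has size at most $\lambda$. Let $V_0$ be the extension. Each ordinal $\eta<\omega_2$ has a ground model filtration, and the order types along this filtration are eventually dominated. Increasing the generic function to have indecomposable values therefore gives an $h$ satisfying \eqref{bound}. Let $H\subseteq\Cb_\lambda$ be generic over $V_0$.

Enumerate $L$ as $\{x_\xi:\xi<\lambda\}$, allowing repetitions, and put $L_\xi=\{x_\eta:\eta<\xi\}$. We define a finite support iteration $\langle P_\xi:\xi\leq\lambda\rangle$ in $V_0[H]$. The recursion is carried out on names in $V_0$, so that the iteration up to $\xi$ belongs to $V_0[H\res\xi]$ and is c.c.c.\ there. By Lemma \ref{key}(1), it is then c.c.c.\ in $V_0[H]$. Each iterand is presented as a quasi-order on $\lambda$, and conditions are finite partial functions from $\xi$ to $\lambda$. Thus $P_\xi$ is the same poset in all of these models.

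Write $G_\xi$ for the $P_\xi$-generic filter and $W_\xi=V_0[H\res\xi][G_\xi]$. The models which occur below are $\aleph_2$-c.c.\ extensions of $V_0$ preserving $\omega_1$, so Lemma \ref{key} applies to them. Counting names shows that they satisfy $\lambda^{<\lambda}=\lambda$. By the product lemma, $H\res[\xi,\lambda)$ is generic over $W_\xi$.

We also construct special coherent trees $T^x$ $(x\in L)$ so that $\langle T^x:x\in L_\xi\rangle\in W_\xi$ and:
\begin{enumerate}[(I)]
\item In $W_\xi$, every finite conjunction of relations $\Delta_{T^x}\ll_D\Delta_{T^y}$, with $x<y$ in $L_\xi$ and $D$ a club, is positive.
\item If $\xi$ is a successor, then in $W_\xi$ we have $T^x\ll T^y$ for all $x<y$ in $L_\xi$.
\end{enumerate}
Note that (II) implies (I) at successor stages.

\emph{The iterand at stage $\xi$.} Starting in $W_\xi$, use (I) and Lemma \ref{homog} to force $T^x\ll T^y$ for all $x<y$ in $L_\xi$. Next force $\MA_{\aleph_1}$. If $x_\xi\notin L_\xi$, force with the poset of Lemma \ref{insert}, with $\Ec$ the family of all eligible closed sets, to add a tree $T^{x_\xi}$ in the position determined by $x_\xi$. Then force $\MA+2^{\aleph_0}=\lambda$. All of this is done by c.c.c.\ posets of size at most $\lambda$. Call the resulting model $W'_\xi$. In it, the trees $T^x$ $(x\in L_{\xi+1})$ are special and $\ll$-increasing.

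In $W'_\xi$, define a map $\phi_\xi$ from $\Lc$ to $L_{\xi+1}$ with all its gaps filled. The class of $T^x$ is sent to $x$. Any other class determines a cut $(A,B)$ of $L_{\xi+1}$. Send it to $\max A$ if this exists, otherwise to $\min B$ if this exists, and otherwise to the gap $(A,B)$. The map $\phi_\xi$ is weakly increasing.

Choose in $W'_\xi$ one representative of each class, including the trees $T^x$. In $W'_\xi[H\res\{\xi\}]$ consider the following relations between representatives:
\begin{align*}
\Delta_S&\sim_{E_\xi}\Delta_T&&\text{if }\phi_\xi(S)=\phi_\xi(T),\\
\Delta_S&\ll_D\Delta_T&&\text{if $\phi_\xi(S)<\phi_\xi(T)$ and $D$ is a club.}
\end{align*}
Every finite conjunction of them is positive. Indeed, list the trees involved in $\ll$-increasing order and intersect the clubs $D$ involved. Then apply Lemma \ref{key}(2) over $W'_\xi$, with $K$ the set of positions at which consecutive trees have the same value of $\phi_\xi$.

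Complete the iterand by forcing with the poset of Lemma \ref{homog} for these relations. The earlier part of the iteration remains c.c.c.\ after $H\res\{\xi\}$ is added, so $P_{\xi+1}$ is c.c.c.\ in $V_0[H\res(\xi+1)]$. Clause (II) holds at $\xi+1$, and
\begin{equation}\label{collapse}
\text{if $S,T\in W'_\xi$ and $\phi_\xi(S)=\phi_\xi(T)$, then $S\approx T$ in $W_{\xi+1}$.}
\end{equation}

\emph{Limit stages.} Let $\xi$ be a limit ordinal and work in $V_0[H\res\xi]$. Each earlier $P_\eta$ is c.c.c.\ here by Lemma \ref{key}(1), so $P_\xi$ is c.c.c. Suppose (I) fails. Then there are a finite $F\subseteq L_\xi$, a club $D$ of the present model, and $p\in P_\xi$ forcing that no pair from an uncountable set $\dot X$ satisfies
\begin{equation}\label{limit}
\Delta_{T^x}\ll_D\Delta_{T^y}\quad\text{for all $x<y$ in $F$.}
\end{equation}
For uncountably many $\alpha$, choose $p_\alpha\leq p$ forcing $\alpha\in\dot X$, so that the domains form a $\Delta$-system. Take a successor $\eta<\xi$ above the root with $F\subseteq L_\eta$. By the c.c.c., there is a generic $G_\eta$ which contains $p_\alpha\res\eta$ for uncountably many $\alpha$. Now
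\[
V_0[H\res\xi][G_\eta]=W_\eta[H\res[\eta,\xi)].
\]
By (II) and Lemma \ref{key}(2) with $K=\varnothing$, two such ordinals $\alpha\neq\beta$ satisfy \eqref{limit}. Take $q\in G_\eta$ forcing this and extending $p_\alpha\res\eta$ and $p_\beta\res\eta$. The union of $q$, $p_\alpha\res[\eta,\xi)$ and $p_\beta\res[\eta,\xi)$ extends both $p_\alpha$ and $p_\beta$, a contradiction.

\emph{The final model.} Cofinalities are preserved in $W_\lambda$. By the chain conditions, each subset of $\lambda$ of size less than $\lambda$ belongs to some $W_\xi$ with $\xi<\lambda$. In particular, a c.c.c.\ poset of size less than $\lambda$, together with fewer than $\lambda$ dense sets, has a copy in some $W'_\xi$. It is c.c.c.\ there, so the required filter exists. Hence $\MA$ holds and $2^{\aleph_0}=2^{\aleph_1}=\lambda$. Every club also appears at an intermediate stage, so (II) shows that $x\mapsto T^x$ embeds $L$ into $\Lc$.

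Suppose that $S$ is a coherent tree which is not equivalent to any $T^x$, and let $(A,B)$ be the cut of $L$ which it determines. Fix $\xi$ with $S\in W_\xi$. For $\eta\geq\xi$, the cut determined by $S$ in $W'_\eta$ is $(A\cap L_{\eta+1},B\cap L_{\eta+1})$, since relations which hold a.e.\ continue to do so. By \eqref{collapse}, this cut is a gap of $L_{\eta+1}$.

No point of $L$ lies strictly between $A\cap L_{\xi+1}$ and $B\cap L_{\xi+1}$. Otherwise the first such point $x_\eta$ would be the maximum of $A\cap L_{\eta+1}$ or the minimum of $B\cap L_{\eta+1}$. Therefore $(A,B)$ is a $\lambda$-small gap of $L$. Two trees which determine the same gap of $L$ have the same value under $\phi_\eta$ for large $\eta$, so they are equivalent by \eqref{collapse}. Finally, Theorem \ref{gaps}(1) shows that every $\lambda$-small gap of $L$ is determined by some tree. Thus $\Lc\cong L^{(\lambda)}$.
\end{proof}

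\begin{cor}\label{spectrum}
Assume CH and let $\lambda=\lambda^{<\lambda}>\aleph_1$. A nonempty scattered order of size at most $\lambda$ is isomorphic to $\Lc$ in some cofinality-preserving extension satisfying $\MA+2^{\aleph_0}=\lambda$ if and only if it has no $\lambda$-small gaps. In particular, for each cardinal $1\leq\kappa\leq\lambda$, there is such an extension with exactly $\kappa$ club-isomorphism types of coherent trees.
\end{cor}

\begin{proof}
By induction along Hausdorff's construction of the scattered orders, forcing adds no cuts to a scattered order. Now apply Theorems \ref{gaps} and \ref{main}. For the last assertion, take $L=\kappa$ if $\kappa$ is finite and $L=\kappa+1$ otherwise.
\end{proof}

If $\MA$ holds and $|\Lc|<2^{\aleph_0}$, then $\Lc$ is compact and scattered by Theorem \ref{gaps}. Corollary \ref{spectrum} gives the converse stated in the introduction. Taking $L=\mathbb{Q}$ in Theorem \ref{main} gives $\Lc\cong[0,1]$.

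\section{Two consequences of $\MA_{\aleph_1}$ concerning A-trees and Countryman lines}\label{cons:sec}

For arbitrary A-trees, none of the intermediate cardinalities in Corollary \ref{spectrum} can occur.

\begin{thm}\label{dichotomy}
Assume $\MA_{\aleph_1}$. If $|\Lc|=1$, then any two A-trees are club isomorphic. Otherwise there are $2^{\aleph_1}$ pairwise non-club-isomorphic A-trees.
\end{thm}

\begin{proof}
Suppose $|\Lc|=1$ and let $R$ be an A-tree. Choose a high sequence $r=\langle r_\gamma:\gamma<\omega_1\rangle$ in $R$ such that each node lies below $r_\gamma$ for uncountably many $\gamma$. Apply Lemma \ref{insert} twice, with $\Ec=\{[0,\alpha]:0<\alpha<\omega_1\}$. This gives coherent trees $S$ and $T$ such that $\omega_1$ is a countable union of sets on which $\Delta_S<\Delta_r<\Delta_T$. Let $E$ witness $S\approx T$.

Given a high sequence $u$ in $R$, choose $\gamma(\alpha)\geq\alpha$ with $u_\alpha\leq r_{\gamma(\alpha)}$. Pass to an uncountable set on which the $u_\alpha$ are pairwise incomparable and the $\gamma(\alpha)$ lie in one piece of the partition. Then $\Delta_u(\alpha,\beta)=\Delta_r(\gamma(\alpha),\gamma(\beta))$. By Lemma \ref{transfer}, on a further uncountable set we have $\Delta_S<\Delta_u<\Delta_T$ and $\Delta_S\sim_E\Delta_T$, and hence $\Delta_u\sim_E\Delta_T$. By Lemma \ref{aligned}, $R$ is club isomorphic to $T$. Theorem \ref{classify} now gives the first assertion.

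Suppose instead that $S\not\approx T$. For all $\delta$ in some club $C$, the tree $S\res\delta$ has uncountably many cofinal branches. So we can choose $b_\delta\in\omega^\delta\setminus S$ whose proper initial segments all lie in $S$. Let $T^{\delta}$ be the downward closure of
\[
\{b_\delta\cup t\res[\delta,\Ht(t)):t\in T,\ \Ht(t)\geq\delta\}.
\]
This is a coherent tree, and $T^\delta\approx T$. For $A\subseteq C$, put $R_A=S\cup\bigcup_{\delta\in A}T^\delta$. The levels of $R_A$ are countable, and each chain lies in $S$ or in a single $T^\delta$. So $R_A$ is an A-tree.

By Theorem \ref{classify}, a node of $R_A$ belongs to $S$ exactly when the tree of nodes comparable with it has a subtree club isomorphic to a subtree of $S$. An isomorphism from $R_A\res E$ to $R_B\res E$, where $E$ is a club, therefore preserves membership in $S$. A limit point $\delta$ of $E$ belongs to $A$ exactly when $R_A$ has a node of height $\delta$ outside $S$ whose predecessors in $R_A\res E$ all lie in $S$. Thus $A$ and $B$ agree on a club. There are $2^{\aleph_1}$ subsets of $C$ which are distinct modulo the nonstationary ideal.
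\end{proof}

Our second consequence concerns Countryman lines. We use three known facts. No Countryman line embeds into its reverse. The lexicographic order on a special coherent tree is Countryman \cite[Theorem 4.4.1]{T2}. Under $\MA_{\aleph_1}$, each Countryman line embeds into all of its uncountable suborders (\cite[Theorem 2.1.12]{T2}; see also \cite{M} and \cite[Remark 4.4]{MT}).

Say that a line $C$ is \emph{represented on} a coherent tree $S$ if there are a high sequence $\langle s_\alpha:\alpha<\omega_1\rangle$ of pairwise incomparable nodes of $S$ and distinct points $x_\alpha\in C$ such that each set $\{x_\alpha:u\leq s_\alpha\}$, for $u\in S$, is convex in $\{x_\alpha:\alpha<\omega_1\}$. The lexicographic order on $S$ is represented on $S$.

\begin{thm}\label{lines}
Assume $\MA_{\aleph_1}$. Every Countryman line is represented on a coherent tree. If Countryman lines $C$ and $C'$ are represented on $S$ and $T$, then $C$ is bi-embeddable with $C'$ or its reverse if and only if $S\approx T$. Consequently the least size of a basis for the Countryman lines is $2\cdot|\Lc|$.
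\end{thm}

\begin{proof}
Fix a decomposition of $C^2$ into countably many chains. Let $M_0=\varnothing$, and let $\langle M_\nu:0<\nu<\omega_1\rangle$ be a continuous $\in$-chain of countable elementary submodels containing $C$ and the decomposition. Form the usual partition tree, whose nodes of height $\nu$ are the maximal convex subsets of $C$ disjoint from $M_\nu$. It is Aronszajn because $C$ is an Aronszajn line.

Suppose that $(x,y)$ and $(x',y')$ lie in one chain, that none of the four points is in $M_\nu$, and that $y<z<y'$ for some $z\in M_\nu$. The second coordinates of this chain which lie below $z$ have a countable cofinal subset in $M_\nu$. So the chain has an element $(x'',y'')\in M_\nu$ with $y<y''<z$, and then $x<x''<x'$. By symmetry, $M_\nu$ separates $x$ from $x'$ exactly when it separates $y$ from $y'$.

Given an uncountable level-preserving partial map $f$ on the tree, choose $x_u\in u$ and $y_u\in f(u)$ for each $u$ in its domain. On an uncountable set the pairs $(x_u,y_u)$ lie in one chain, and there $f$ preserves $\Delta$. So the tree is Lipschitz, and hence isomorphic to a coherent one. Choosing a point from each node of an uncountable antichain in its pruned part gives a representation of $C$.

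Now let $(s_\alpha,x_\alpha)$ and $(t_\alpha,y_\alpha)$ represent $C$ and $C'$, and suppose $S\approx T$. Fix a club $E$ and an uncountable $\Gamma$ on which $\Delta_s\sim_E\Delta_t$. It suffices to find an uncountable subset of $\Gamma$ on which $x_\alpha\mapsto y_\alpha$ is monotone. Assuming there is none on which it is decreasing, we show that the poset of finite subsets of $\Gamma$ on which it is increasing is c.c.c.

Given conditions $p_\delta$ $(\delta\in E)$, make $p_\delta\cap\delta$ constant, list the rest as $\langle\alpha^i_\delta\rangle_i$, and apply Lemma \ref{normal} in both trees. Pass to an uncountable set on which, for each $i$, the pairs $(x_{\alpha^0_\delta},x_{\alpha^i_\delta})$ lie in one chain, and likewise for $y$. Choose $\delta<\eps$ such that the map is increasing on $\{\alpha^0_\delta,\alpha^0_\eps\}$. It is then increasing on each $\{\alpha^i_\delta,\alpha^i_\eps\}$. Since $\delta\in E$, a pair $i,j$ falls under the same clause of Lemma \ref{normal} in both trees. By convexity, in both lines the pair $(\alpha^i_\delta,\alpha^j_\eps)$ is ordered as $(\alpha^i_\delta,\alpha^j_\delta)$ in case (i), and as $(\alpha^i_\delta,\alpha^i_\eps)$ in case (ii). So $p_\delta\cup p_\eps$ is a condition.

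Conversely, suppose that $C$ is bi-embeddable with $C'$ or its reverse, and that $S\ll T$. After reindexing and passing to an uncountable set $\Gamma$, we may assume that $x_\alpha\mapsto y_\alpha$ is monotone and that $s$ and $t$ are still high. There are $\alpha,\beta\in\Gamma$ and a countable $N\prec H(\theta)$, containing all these objects, such that
\[
\xi=\Delta_s(\alpha,\beta)<\mu=N\cap\omega_1\leq\Delta_t(\alpha,\beta).
\]
Say $x_\alpha<x_\beta$. The convex set $\{x_\gamma:\gamma\in\Gamma,\ s_\alpha\res(\xi+1)\leq s_\gamma\}$ belongs to $N$ and contains $x_\alpha$ but not $x_\beta$. It has a countable cofinal subset, so $x_\alpha\leq x_\gamma<x_\beta$ for some $\gamma\in\Gamma\cap N$. By convexity $t_\gamma$ extends $t_\alpha\res\mu$, which is impossible since $t_\gamma\in N$.

Thus each point of $\Lc$ corresponds to exactly two bi-embeddability classes of Countryman lines. Since these lines are minimal, a basis must meet every class, and one line from each class suffices.
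\end{proof}

\begin{cor}
Assume $\MA_{\aleph_1}$. Each of the statements \textup{(1)--(4)} of the introduction is equivalent to $|\Lc|=1$, and to the existence of a two-element basis for the Countryman lines.
\end{cor}

\begin{proof}
Combine Theorems \ref{classify}, \ref{dichotomy} and \ref{lines}.
\end{proof}

\end{document}
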